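# Wyner's Simplex Conjecture and Optimal Signal Sets for the Poisson Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies how to choose $M$ equal-energy, peak-limited waveforms so as to minimize the error probability on the *Poisson channel*. In 1987, Wyner proposed a counterpart of the Gaussian simplex conjecture for this channel: if the duty cycle is $w/M$, one should divide the time equally among all ways of switching on exactly $w$ of the $M$ signals.

The conjecture is shown to be false. For $3\le w\le M-3$, Wyner's signal set is strictly suboptimal for *every* duration, peak power and dark current. This range is exact: for every other $w$, his set is optimal for all sufficiently long durations, and for $w\in\{1,M-1\}$ it is always optimal.

The second part of the paper finds optimal signal sets for the channel without dark current. A lower bound on the error probability is derived that is met with equality, at every energy, precisely by *Steiner systems*. At high energy these improve on Wyner's set by the factor $w/2$. The hyperplanes of a finite projective space are shown to be exactly optimal at all sufficiently high energies. Finally, all parameters are determined for which Wyner's set is asymptotically optimal.

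# 1 Introduction

The basic problem of signal design is to find $M$ waveforms of given energy that a receiver can tell apart with the smallest probability of error. For white Gaussian noise, the *weak simplex conjecture* asserts that the regular simplex is best. It stayed open for decades and was recently proved by Mulgund [1].

In direct-detection optical communication the receiver counts photons, and the appropriate model is the Poisson channel. Wyner [2] posed the signal design problem for this channel and conjectured a solution. The transmitter uses only its lowest and highest intensity, at each moment exactly $w$ of the $M$ signals are on, and all $\binom Mw$ patterns receive the same amount of time. There are good reasons to expect this set to be optimal. It treats all messages alike, its centered waveforms form a regular simplex, and it achieves the capacity and the reliability function of the channel [3].

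In this paper we settle the conjecture in the negative, and we find the exact extent of its failure. For any dark current and any peak power, Wyner's set is optimal for *some* duration if, and only if, $\min\{w,M-w\}\le2$. The reason is that many different signal sets form a regular simplex. The Gaussian channel cannot distinguish between them, but the Poisson channel is sensitive to the way in which *three* signals overlap. In this respect the most symmetric choice is a poor one.

We then ask what should replace Wyner's set. Without dark current, we solve his problem at all energies whenever a Steiner system with $M$ points and blocks of size $w$ exists. For each $w$, this covers all large $M$ that satisfy two divisibility conditions. We also solve it at high energy for the parameters of projective spaces, where the duty cycle stays bounded away from zero as $M$ grows.

We describe a signal set by the frequencies of its columns, and we express its error probability by inclusion–exclusion over sets of messages. Lin, Moser, and Chen [4] developed this column-wise method for the binary erasure channel, and Lemma 11 below is the Poisson form of their error formula.

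Section 2 introduces the model and states the conjecture. Section 3 reviews earlier work. Section 4 develops formulas and bounds for the error probability, and Section 5 contains the main results. We conclude in Section 6. Two longer proofs are given in the appendix.

We write $\mathcal M\triangleq\{1,\dots,M\}$, $(y)_+\triangleq\max\{y,0\}$, and $0^0\triangleq1$. Expectation is denoted by $\mathsf E$ and the indicator function by $\mathbb 1$. Implied constants may depend on $M$, $w$ and the intensity levels, but not on the duration.

# 2 Setup and Definitions

## 2.1 Signal Sets for the Poisson Channel

Fix a *dark current* $a\ge0$, a *peak intensity* $b>a$, a *duration* $T>0$, and integers $1\le w\le M-1$. We use the shorthands

$$q\triangleq\frac wM,\qquad \lambda\triangleq\frac{w(w-1)}{M(M-1)},\qquad S\triangleq a+q(b-a),\qquad \Lambda\triangleq bT. \tag{1}$$

**Definition 1.** A *signal set* consists of $M$ measurable waveforms $x_m\colon[0,T]\to[a,b]$, each satisfying $\int_0^Tx_m(t)\,dt=ST$.

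The messages are equally likely. Given message $m$, the receiver observes a Poisson process of intensity $x_m$. The arrival times $t_1<\dots<t_n$ have density $f_m=e^{-ST}\prod_jx_m(t_j)$ with respect to the measure $\nu$ that equals Lebesgue measure for each $n$. Maximum likelihood decoding thus succeeds with probability

$$P_{\rm c}=\frac1M\int\max_mf_m\,d\nu=\frac{e^{-ST}}M\sum_{n\ge0}\frac1{n!}\int_{[0,T]^n}\max_m\prod_{j=1}^nx_m(t_j)\,dt_1\cdots dt_n. \tag{2}$$

We put $P_{\rm e}\triangleq1-P_{\rm c}$. A signal set is *optimal* if it minimizes $P_{\rm e}$, and $P_{\rm e}^*$ denotes the minimum.

## 2.2 Column-Wise Description of Signal Sets

If all waveforms take only the values $a$ and $b$, the *column* at time $t$ is the set of messages $m$ with $x_m(t)=b$. For $C\subseteq\mathcal M$, let $\xi_m(C)$ equal $b$ if $m\in C$, and $a$ otherwise.

**Definition 2.** A *type* is a probability distribution $\mu$ on the subsets of $\mathcal M$ such that $\mu\{C\colon m\in C\}=q$ for every $m$. A signal set *of type* $\mu$ uses each column $C$ for a total time $T\mu(C)$. For $I\subseteq\mathcal M$ we define

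$$\alpha_I(\mu)\triangleq\mu\{C\colon I\subseteq C\},$$

and we write $\alpha_{ij}$ for $\alpha_{\{i,j\}}$.

Let $C_1,C_2,\dots$ be independent with distribution $\mu$. Let $N_m$ be the number of $j\le n$ with $m\in C_j$, and put $K_n\triangleq\max_mN_m$. Then (2) becomes

$$P_{\rm c}(\mu)=\frac{e^{-ST}}M\sum_{n\ge0}\frac{T^n}{n!}\,\mathsf E[\varphi_n(K_n)],\qquad \varphi_n(k)\triangleq a^{n-k}b^k. \tag{3}$$

The function $\varphi_n$ is nondecreasing on $\{0,\dots,n\}$, and $\varphi_n(n)>\varphi_n(n-1)$ for $n\ge1$.

The reduction to two intensity levels is standard for this channel (compare [3], [6]). We need it in the following form.

**Lemma 3.** *To every signal set one can assign a type $\mu$ whose error probability is no larger. If $\mu$ is supported on sets of size $w$, then the signal set is itself of type $\mu$, up to a null set of times.*

*Proof:* Let $\pi_t$ be the law of a random set that contains each $m$ independently with probability $(x_m(t)-a)/(b-a)$. Then $\mu\triangleq\frac1T\int_0^T\pi_t\,dt$ is a type. For independent $C_j\sim\pi_{t_j}$,

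$$\max_m\prod_jx_m(t_j)=\max_m\mathsf E\Big[\prod_j\xi_m(C_j)\Big]\le\mathsf E\Big[\max_m\prod_j\xi_m(C_j)\Big].$$

Inserting this into (2) proves the first claim. The second holds because a set with law $\pi_t$ has deterministic size only if all $x_m(t)$ lie in $\{a,b\}$. □

The types form a compact polytope on which (3) is continuous. Hence optimal signal sets exist, and it suffices to optimize over types.

## 2.3 Wyner's Signal Set

**Definition 4.** *Wyner's type* $\mu_{\rm W}$ is the uniform distribution on the $w$-element subsets of $\mathcal M$.

In our notation, the conjecture reads as follows.

**Conjecture 5 (Wyner [2]).** *For all $M$, $w$, $a$, $b$ and $T$, the type $\mu_{\rm W}$ is optimal.*

## 2.4 Balanced Types and Block Designs

Every type satisfies $\mathsf E|C|=w$. The double count behind the Plotkin bound therefore gives

$$\sum_{i<j}(\alpha_{ij}-\lambda)=\frac12\operatorname{Var}|C|\ge\frac12\,\mu\{C\colon|C|\ne w\}. \tag{49}$$

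**Definition 6.** A type is *balanced* if $\alpha_{ij}=\lambda$ for all $i\ne j$. If moreover $w\ge2$, the *line* $L_{ij}$ is the intersection of all columns of positive mass that contain $i$ and $j$.

By (49), a balanced type uses only columns of size $w$, and a type with $\alpha_{ij}\le\lambda$ for all pairs is balanced. The type $\mu_{\rm W}$ is balanced, and its lines have two points.

**Definition 7.** A *Steiner system* $S(2,w,M)$ is a family of $w$-element subsets of $\mathcal M$, called *blocks*, such that each pair lies in exactly one block.

The uniform distribution on the blocks is a balanced type whose lines are the blocks. The next lemma is the weighted form of a classical fact about designs.

**Lemma 8.** *Consider a balanced type with $w\ge2$. Every pair lies in exactly one line. A set $I$ with $|I|\ge2$ has $\alpha_I=\lambda$ if it lies in a line, and $\alpha_I<\lambda$ otherwise. Every line $L$ satisfies*

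$$|L|\le\ell\triangleq\min\Big\{w,\ 1+\Big\lfloor\frac{M-1}w\Big\rfloor\Big\}. \tag{4}$$

*If $|L|=1+(M-1)/w$, then every column of positive mass meets $L$.*

*Proof:* For $I\supseteq\{i,j\}$ we have $\alpha_I\le\lambda$, with equality exactly when $I\subseteq L_{ij}$. Let $k,l\in L_{ij}$ be distinct. Every column of positive mass through $i,j$ passes through $k,l$. Both families of columns have mass $\lambda$, so they coincide, and $L_{kl}=L_{ij}$. This proves the first two claims.

Clearly $|L|\le w$. A column of positive mass meets $L$ in no point, in one point, or in all of $L$. Hence the columns meeting $L$ have mass $\lambda+|L|(q-\lambda)\le1$. The remaining claims follow from $(1-\lambda)/(q-\lambda)=1+(M-1)/w$. □

# 3 Previous Results

## 3.1 Signal Design

The capacity of the Poisson channel was found by Kabanov [5] and Davis [6]. Wyner [3] used signal sets of type $\mu_{\rm W}$ to obtain its reliability function. Codes made of all columns of a given weight go back to Shannon, Gallager, and Berlekamp [7]. These results concern exponents and do not identify an optimal signal set. Mulgund's theorem [1] does identify one, but its proof is specific to Gaussian noise.

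Noshad and Brandt-Pearce [8] proposed symmetric block designs as optical signal sets, based on the union bound. That bound takes the same value for all balanced types, so it cannot decide Conjecture 5.

For $a=0$, each photon excludes the messages outside one column. The problem is then related to coupon collecting with group drawings. Berend and Sher [9] showed that the uniform distribution on groups of a fixed size need not minimize the expected collection time, and they discuss an earlier local analysis of this distribution by Schilling. Our problem asks for *slow* collection, under prescribed marginals.

## 3.2 Two Theorems on Designs

**Theorem 9 (Wilson [10]).** *For each $w\ge2$, a Steiner system $S(2,w,M)$ exists for all sufficiently large $M$ such that $w-1$ divides $M-1$ and $w(w-1)$ divides $M(M-1)$.*

A *symmetric $(M,w,w')$ design* consists of $M$ blocks of size $w$ on $M$ points, with each pair in exactly $w'$ blocks. Its lines are those of the uniform distribution on the blocks.

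**Theorem 10 (Dembowski and Wagner [11]).** *Consider a symmetric $(M,w,w')$ design with $w'>1$ and $w>w'+1$. If every line meets every block, then the design consists of the points and hyperplanes of a finite projective space of dimension at least three.*

# 4 Column-Wise Analysis of the Error Probability

## 4.1 An Exact Formula

For $I\subseteq\mathcal M$ with $|I|\ge2$, define

$$H_I(\mu)\triangleq\int\min_{m\in I}f_m\,d\nu=e^{-ST}\sum_{n\ge0}\frac{T^n}{n!}\,\mathsf E\Big[\min_{m\in I}\prod_{j=1}^n\xi_m(C_j)\Big]. \tag{5}$$

**Lemma 11.** *Every type satisfies*

$$MP_{\rm e}=\sum_{|I|\ge2}(-1)^{|I|}H_I,\qquad \max_{i<j}H_{ij}\le MP_{\rm e}\le\sum_{i<j}H_{ij}. \tag{6}$$

*If $a=0$, then $H_I=e^{-(q-\alpha_I)\Lambda}$.*

*Proof:* We have $MP_{\rm e}=\int(\sum_mf_m-\max_mf_m)\,d\nu$. The identity follows from $\max_mf_m=\sum_{I\ne\emptyset}(-1)^{|I|-1}\min_{m\in I}f_m$. The integrand is the sum of all the $f_m$ except a largest one, which gives both bounds. For $a=0$, the expectation in (5) is $(b\alpha_I)^n$. □

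## 4.2 Pairs and Triples of Signals

We put $\kappa\triangleq(\sqrt b-\sqrt a)^2$ and $E_0\triangleq\kappa(q-\lambda)$.

**Lemma 12.** *We have $H_{ij}=p\big(T(q-\alpha_{ij})\big)$, where*

$$p(D)\triangleq\frac{b-a}\pi\int_0^\pi\frac{e^{-D\gamma(\theta)}}{\gamma(\theta)}\,d\theta,\qquad\gamma(\theta)\triangleq a+b-2\sqrt{ab}\cos\theta. \tag{7}$$

*Each of $p$, $-p'$ and $p''$ is positive, decreasing, and equal to $e^{-\kappa D+o(D)}$ as $D\to\infty$.*

*Proof:* Each of the two signals is on without the other for a time $D=T(q-\alpha_{ij})$. Let $U$ and $V$ be independent Poisson variables with means $bD$ and $aD$, and let $P_k\triangleq\Pr[U-V=k]$. Then $H_{ij}=2\Pr[U<V]+P_0$. Its derivative in $D$ is

$$-b(P_{-1}+P_0)+a(P_0+P_1)=-(b-a)P_0,$$

because $aP_1=bP_{-1}$. Now $P_0=\frac1\pi\int_0^\pi e^{-D\gamma(\theta)}d\theta$, and $H_{ij}\to0$ as $D\to\infty$. Integration gives (7). The other claims follow from $\min_\theta\gamma(\theta)=\kappa>0$. □

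**Lemma 13.** *Let $\mu^*$ be balanced. Assume that $a>0$, or that $\alpha_I(\mu^*)<\lambda$ for all triples $I$. Then there is a $\delta>0$ such that $H_I(\mu)\le e^{-T(E_0+\delta)}$ for all $T$, all $|I|\ge3$, and all types $\mu$ in a fixed neighborhood of $\mu^*$.*

*Proof:* Enlarging $I$ can only decrease $H_I$, so let $I=\{i,j,k\}$. Bounding the minimum by the geometric mean gives $H_I\le e^{-T\rho(\mu)}$, where

$$\rho(\mu)\triangleq\mathsf E\Big[\tfrac13(\xi_i+\xi_j+\xi_k)-(\xi_i\xi_j\xi_k)^{1/3}\Big].$$

Put $\beta\triangleq\lambda-\alpha_I(\mu^*)$. Under $\mu^*$, a column contains exactly two points of $I$ with probability $3\beta$, and exactly one with probability $3(q-\lambda-\beta)$. Therefore

$$\rho(\mu^*)-E_0=(q-\lambda-\beta)\big(a+2\sqrt{ab}-3a^{2/3}b^{1/3}\big)+\beta\big(b+2\sqrt{ab}-3a^{1/3}b^{2/3}\big).$$

By the AM–GM inequality, the first expression in $a,b$ is nonnegative, and positive if $a>0$. The second is always positive. Thus $\rho(\mu^*)>E_0$, and the claim follows by continuity of $\rho$. □

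**Lemma 14.** *If $\mu_k$ is optimal for the duration $T_k\to\infty$ and $\mu_k\to\mu^*$, then $\mu^*$ is balanced.*

*Proof:* By (6) and optimality,

$$p\big(T_k(q-\alpha_{ij}(\mu_k))\big)\le MP_{\rm e}(\mu_{\rm W})\le\binom M2p\big(T_k(q-\lambda)\big).$$

Comparing exponents gives $\alpha_{ij}(\mu^*)\le\lambda$ for all pairs. □

## 4.3 A Plotkin-Type Bound without Dark Current

Let $a=0$. After $n$ photons, the messages that remain possible form the set $X_n\triangleq C_1\cap\dots\cap C_n$, with $X_0\triangleq\mathcal M$. For $L\subseteq\mathcal M$, define

$$G_L(\mu)\triangleq\sum_{I\subseteq L,\ |I|\ge2}(-1)^{|I|}e^{\Lambda\alpha_I}=\sum_{n\ge0}\frac{\Lambda^n}{n!}\,\mathsf E\big[(|X_n\cap L|-1)_+\big]. \tag{8}$$

The two expressions agree because $\Pr[I\subseteq X_n]=\alpha_I^n$ and $\sum_{r\ge2}(-1)^r\binom yr=(y-1)_+$. By Lemma 11,

$$MP_{\rm e}(\mu)=e^{-q\Lambda}G_{\mathcal M}(\mu). \tag{9}$$

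The following bound is the main tool for our optimality proofs. For $n\ge1$, let $g_n(y)\triangleq y^{1-1/n}(y-1)$ for $y\ge1$, and let $g_n(0)\triangleq0$.

**Lemma 15.** *Let $\mathscr L$ be a family of subsets of $\mathcal M$ such that each pair lies in exactly one member. For every type and every $n\ge1$,*

$$\sum_{L\in\mathscr L}\mathsf E\big[(|X_n\cap L|-1)_+\big]\ge M(M-1)\left(\frac{\mathsf E\big[\sum_{L\in\mathscr L}g_n(|C\cap L|)\big]}{M(M-1)}\right)^n. \tag{10}$$

*Proof:* Let $y=|X_n\cap L|$. Then $y\le\prod_j|C_j\cap L|^{1/n}$, and $y(y-1)$ counts the ordered pairs of distinct points in $X_n\cap L$. Hence

$$(y-1)_+\ge\sum_{\substack{i,k\in L\\ i\ne k}}\ \prod_{j=1}^n\frac{\mathbb 1\{i,k\in C_j\}}{|C_j\cap L|^{1/n}}, \tag{11}$$

where a fraction with zero numerator is read as zero.

By independence, the product has expectation $\beta_{ik}^n$, where $\beta_{ik}$ is the expectation of one factor. As $L$ runs over $\mathscr L$, each of the $M(M-1)$ ordered pairs occurs once, and $\sum_{i\ne k}\beta_{ik}=\mathsf E[\sum_Lg_n(|C\cap L|)]$. Convexity of $\beta\mapsto\beta^n$ gives (10). □

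# 5 Optimal and Suboptimal Signal Sets

## 5.1 Failure of the Conjecture for $3\le w\le M-3$

For $i=1,2,3$, define

$$\sigma_i(C)\triangleq\mathbb 1\{2i-1\in C\}-\mathbb 1\{2i\in C\},\qquad\chi(C)\triangleq\sigma_1(C)\sigma_2(C)\sigma_3(C).$$

For $|\varepsilon|\le1$, put

$$\mu_\varepsilon(C)\triangleq\big(1+\varepsilon\chi(C)\big)\mu_{\rm W}(C). \tag{12}$$

A set $I$ with $|I|\le2$ misses one of the three pairs $\{2i-1,2i\}$. Exchanging the points of that pair changes the sign of $\chi$ and preserves the event $I\subseteq C$. Hence $\mu_\varepsilon$ is a balanced type. In particular, all distances between signals are the same as in Wyner's set.

**Theorem 16 (Wyner's Set Is Never Optimal).** *Let $3\le w\le M-3$. For all $0\le a<b$ and all $T>0$, we have $P_{\rm e}(\mu_\varepsilon)<P_{\rm e}(\mu_{\rm W})$ for all sufficiently small $\varepsilon\ne0$.*

*Proof:* All expectations in this proof refer to independent columns with law $\mu_{\rm W}$. For the type $\mu_\varepsilon$, the expectation in (3) equals

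$$Q_n(\varepsilon)\triangleq\mathsf E\Big[\varphi_n(K_n)\prod_{j=1}^n\big(1+\varepsilon\chi(C_j)\big)\Big].$$

Since $|Q_n(\varepsilon)|\le b^n(1+|\varepsilon|)^n$ for complex $\varepsilon$, the series (3) defines an entire function of $\varepsilon$. Exchanging the points $1$ and $2$ in all columns preserves $K_n$ and negates $\chi$, so this function is even. It therefore suffices to show that the coefficient of $\varepsilon^2$ in $Q_n$ is nonnegative for all $n$ and positive for some $n$.

Let $n\ge2$. Using $\mathsf E[\chi(C_1)\chi(C_2)]=0$ and summation by parts, we find that this coefficient is

$$-\binom n2\sum_{k=0}^{n-1}\big(\varphi_n(k+1)-\varphi_n(k)\big)J_{n,k},\qquad J_{n,k}\triangleq\mathsf E\big[\mathbb 1\{K_n\le k\}\chi(C_1)\chi(C_2)\big]. \tag{13}$$

We first show that $J_{n,k}\le0$. Generate $C_j$ by drawing $D_j\sim\mu_{\rm W}$ and then exchanging the points of each of the three pairs with probability $\frac12$, all choices being independent. Condition on $D_1,\dots,D_n$. This fixes $N_m$ for $m\ge7$, the sums $N_{2i-1}+N_{2i}$, and the positions at which $\sigma_i(C_j)$ vanishes. The nonzero values $\sigma_i(C_j)$ are independent uniform signs.

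Let $Z_i\triangleq\sum_j\sigma_i(C_j)=N_{2i-1}-N_{2i}$, and let $h_i$ be the number of nonzero terms in this sum. Consider the events

$$A_i\triangleq\big\{\max\{N_{2i-1},N_{2i}\}\le k\big\}=\big\{|Z_i|\le2k-N_{2i-1}-N_{2i}\big\}.$$

By conditional independence of the three pairs, the conditional version of $J_{n,k}$ factors as

$$\mathbb 1\{N_m\le k\text{ for all }m\ge7\}\prod_{i=1}^3\mathsf E\big[\mathbb 1_{A_i}\sigma_i(C_1)\sigma_i(C_2)\,\big|\,D_1,\dots,D_n\big]. \tag{14}$$

The $i$th factor is zero if $\sigma_i(D_1)\sigma_i(D_2)=0$. Otherwise $h_i\ge2$. Expanding $Z_i^2$ and using that the $h_i$ signs are exchangeable, we see that the factor equals

$$\frac{\operatorname{Cov}(\mathbb 1_{A_i},Z_i^2\mid D_1,\dots,D_n)}{h_i(h_i-1)}. \tag{15}$$

Since $\mathbb 1_{A_i}$ is a nonincreasing function of $Z_i^2$, this is nonpositive. It is negative if the conditional probability of $A_i$ lies strictly between $0$ and $1$. There are *three* such factors, so (14) is nonpositive. Thus $J_{n,k}\le0$.

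For strictness, take $n=M-4$ and $k=n-1$. Because $3\le w\le M-3$, we can choose $w$-element sets $D_1,\dots,D_n$ that all contain $\{1,3,5\}$, such that $D_1$ and $D_2$ avoid $\{2,4,6\}$ and $D_{m-4}$ avoids $m$ for each $7\le m\le M$. This choice has positive probability, and the indicator in (14) equals one.

Moreover, $h_i\ge2$ and $N_{2i-1}+N_{2i}=2n-h_i$. Hence $A_i=\{|Z_i|\le h_i-2\}$, which has conditional probability $1-2^{1-h_i}\in(0,1)$. All three factors are negative, so $J_{n,n-1}<0$. As $\varphi_n(n)>\varphi_n(n-1)$, the coefficient (13) is positive. □

**Remark 17.** The competitors $\mu_\varepsilon$ use the same two intensity levels and the same energy as $\mu_{\rm W}$. Theorem 16 therefore also holds if the energy constraint is an inequality or is averaged over the messages. △

## 5.2 The Remaining Values of $w$

The cases $w=1$, which is pulse-position modulation, and $w=M-1$ are elementary. We include them to complete the classification.

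**Proposition 18.** *If $w\in\{1,M-1\}$, then $\mu_{\rm W}$ is optimal for all $a$, $b$ and $T$.*

*Proof:* Fix $n$ and all columns but one in $\varphi_n(K_n)=\max_m\prod_j\xi_m(C_j)$. As a function of the remaining column, this has the form $F(C)=\max_my_m\xi_m(C)$ with $y_m\ge0$. It suffices to show that $\mu_{\rm W}$ maximizes $\mathsf E[F(C)]$ among all types. The laws of the $n$ columns can then be replaced one after another.

For $w=1$ we use

$$F(C)-F(\emptyset)\le\sum_{m\in C}\big(F(\{m\})-F(\emptyset)\big).$$

The expectation of the right side is the same for all types, and equality holds for singletons.

For $w=M-1$, let $m^*$ maximize $y_m$. Then $F(C)=F(\mathcal M)$ if $m^*\in C$, and $F(C)\le F(\mathcal M\setminus\{m^*\})$ otherwise. So $\mathsf E[F(C)]\le qF(\mathcal M)+(1-q)F(\mathcal M\setminus\{m^*\})$, with equality for $\mu_{\rm W}$. □

**Theorem 19.** *Let $\min\{w,M-w\}=2$, and fix $0\le a<b$. For all sufficiently large $T$, the type $\mu_{\rm W}$ is the unique optimal type.*

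*Proof:* See Appendix A. □

Together with Theorem 16 and Proposition 18, this gives the following dichotomy.

**Corollary 20.** *Fix $0\le a<b$. If $\min\{w,M-w\}\le2$, Wyner's signal set is optimal for all sufficiently large $T$. Otherwise, it is optimal for no $T$.*

The restriction to large $T$ cannot be removed in general.

**Proposition 21.** *Let $w=M-2$ with $M=6$ or $M\ge8$, and fix $0\le a<b$. Then $\mu_{\rm W}$ is strictly suboptimal for all sufficiently small $T$.*

*Proof:* Partition $\mathcal M$ into parts of odd size at least three, using two parts if $M$ is even and three if $M$ is odd. Pick a uniform point of $\mathcal M$, and then a second point uniformly among the others in its part. The complement of this pair defines a type $\mu$.

For both $\mu$ and $\mu_{\rm W}$, we have $K_n=n$ unless the $n$ omitted pairs cover $\mathcal M$. Let $n_0=\lceil M/2\rceil$. Under $\mu$, covering requires $n_0+1$ pairs. Under $\mu_{\rm W}$, it is impossible for $n<n_0$ and has positive probability for $n=n_0$. By (3), $P_{\rm c}(\mu)-P_{\rm c}(\mu_{\rm W})=cT^{n_0}+O(T^{n_0+1})$ as $T\to0$, with $c>0$. □

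## 5.3 Optimal Signal Sets without Dark Current

**Theorem 22 (Optimality of Steiner Systems).** *Let $a=0$ and $2\le w\le M-1$. For every $\Lambda>0$, every signal set satisfies*

$$P_{\rm e}\ge\frac{M-1}w\Big(e^{-(q-\lambda)\Lambda}-(1-q)e^{-q\Lambda}\Big). \tag{16}$$

*Equality holds if, and only if, the signal set has as its type the uniform distribution on the blocks of a Steiner system $S(2,w,M)$.*

*Proof:* By Lemma 3 it suffices to consider types. The function $g_n$ is convex on $[1,\infty)$, and strictly so for $n\ge2$. Its tangent at $w$ has positive slope and is at most $g_n(1)=0$ at the point $1$. So the tangent also lies strictly below $g_n(0)=0$ at the point $0$. Since $\mathsf E|C|=w$, we obtain $\mathsf E[g_n(|C|)]\ge g_n(w)$. For $n\ge2$, equality forces $|C|=w$ almost surely.

Lemma 15 with $\mathscr L=\{\mathcal M\}$ now gives

$$\mathsf E\big[(|X_n|-1)_+\big]\ge\frac{M(M-1)}w\,\lambda^n,\qquad n\ge1. \tag{17}$$

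The term $n=0$ in (8) is $M-1$. Summing over $n$ and using (9) proves (16).

Suppose that equality holds. Then (17) is an equality for $n=2$, so all columns have size $w$. Equality in (11) shows that two columns of positive mass that share two points are equal. Equality in the convexity step of Lemma 15 shows that all $\alpha_{ij}$ are equal, and hence equal to $\lambda$. So each pair lies in exactly one column of positive mass, and that column has mass $\lambda$.

Conversely, a Steiner system has $1/\lambda$ blocks, and $|X_n|\ge2$ only if $C_1=\dots=C_n$. The left side of (17) is then $(w-1)\lambda^{n-1}$, which equals the right side. □

By Theorem 9, this solves Wyner's problem without dark current for every $w\ge2$ and all large admissible $M$. For $w=2$, the family of all pairs is a Steiner system, which yields the following.

**Corollary 23.** *If $a=0$ and $w=2$, then $\mu_{\rm W}$ is optimal for all $T$. If $a=0$ and $M=6$ or $M\ge8$, then $\mu_{\rm W}$ is optimal for all $T$ if, and only if, $w\in\{1,2,M-1\}$.*

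**Example 24.** Let $a=0$, $M=7$ and $w=3$. The seven lines of the Fano plane give the optimal signal set. By (16) and Lemma 11,

$$P_{\rm e}^*=2e^{-2\Lambda/7}-\tfrac87e^{-3\Lambda/7},\qquad P_{\rm e}(\mu_{\rm W})=3e^{-2\Lambda/7}-5e^{-2\Lambda/5}+\tfrac{20}7e^{-3\Lambda/7}.$$

For $\Lambda=21$, these values are about $4.8\cdot10^{-3}$ and $6.7\cdot10^{-3}$. ◊

## 5.4 The Limit of High Energy

We next determine when the loss of Wyner's set persists as $T\to\infty$ with $a$ and $b$ fixed. Recall the number $\ell$ from (4).

**Theorem 25.** *The ratio $P_{\rm e}(\mu_{\rm W})/P_{\rm e}^*$ tends to $1$ as $T\to\infty$ if, and only if, $a>0$, or $w\le2$, or $w\ge M/2$. Moreover, for $a=0$ and $w\ge2$,*

$$P_{\rm e}(\mu_{\rm W})\sim\frac{M-1}2\,e^{-(q-\lambda)\Lambda},\qquad P_{\rm e}^*\ge(1-o(1))\,\frac{M-1}\ell\,e^{-(q-\lambda)\Lambda}. \tag{18}$$

*Proof:* The case $w=1$ is covered by Proposition 18, so let $w\ge2$. By compactness, it suffices to prove lower bounds on $P_{\rm e}^*$ along sequences of optimal types $\mu_k$ that converge. Their limit $\mu^*$ is balanced by Lemma 14.

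Let $a>0$. By Lemma 13, the terms with $|I|\ge3$ in (6) are $o(p(T(q-\lambda)))$. The function $p$ is convex and decreasing, and the average of the $\alpha_{ij}$ is at least $\lambda$ by (49). Hence

$$MP_{\rm e}(\mu_k)\ge(1-o(1))\binom M2p\big(T(q-\lambda)\big)\ge(1-o(1))\,MP_{\rm e}(\mu_{\rm W}).$$

Now let $a=0$. Let $\mu^*$ for the moment be any balanced type, and let $\mathscr L$ be its family of lines. By Lemma 8, there is a $\delta>0$ such that, uniformly for $\mu$ near $\mu^*$,

$$G_{\mathcal M}(\mu)=\sum_{L\in\mathscr L}G_L(\mu)+O\big(e^{\Lambda(\lambda-\delta)}\big). \tag{19}$$

Since $G_L(\mu^*)=(|L|-1)e^{\Lambda\lambda}$, this gives

$$P_{\rm e}(\mu^*)\sim\frac1M\sum_{L\in\mathscr L}(|L|-1)\,e^{-(q-\lambda)\Lambda}. \tag{20}$$

The first statement in (18) is a special case.

For the second, let $\mu^*=\lim\mu_k$ again. Inserting $(y-1)_+\ge y(y-1)/|L|$, valid for integers $0\le y\le|L|$, into (8) gives

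$$\sum_{L\in\mathscr L}G_L(\mu_k)\ge\sum_{i<j}\frac2{|L_{ij}|}e^{\Lambda\alpha_{ij}(\mu_k)}\ge\frac{M(M-1)}{\bar\ell}\,e^{\Lambda\lambda}. \tag{21}$$

Here $\bar\ell$ is the geometric mean of the $\binom M2$ numbers $|L_{ij}|$, and the last step uses the AM–GM inequality and (49). As $\bar\ell\le\ell$, this proves (18). If $w=2$ or $w\ge M/2$, then $\ell=2$, and the ratio tends to $1$.

It remains to treat $a=0$ and $3\le w\le(M-1)/2$. Let $Y$ take the values $3$, $1$ and $0$ with probabilities $\lambda$, $3(q-\lambda)$ and $1-3q+2\lambda$. The last number is nonnegative because $3\le1+(M-1)/w$. Given $Y$, choose $C$ uniformly among the $w$-element sets with $|C\cap\{1,2,3\}|=Y$.

By symmetry, the numbers $\alpha_I$ with $|I|\le2$ depend only on $\mathsf E[Y]=3q$ and $\mathsf E[Y(Y-1)]=6\lambda$. These moments are the same as under $\mu_{\rm W}$, so we have defined a balanced type. One of its lines contains $\{1,2,3\}$. Hence $\sum_L(|L|-1)<\binom M2$, and by (20) the ratio stays bounded away from $1$. □

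Whenever a Steiner system exists, (16) and (18) show that the ratio tends to $w/2$ for $a=0$. The loss of Wyner's set can therefore be arbitrarily large.

Steiner systems require $M>w(w-1)$, and hence a small duty cycle. Our last result gives exactly optimal signal sets with duty cycle close to $1/s$, for every prime power $s$.

**Theorem 26 (Optimality of Projective Spaces).** *Let $a=0$, let $s$ be a prime power, let $d\ge4$, and put*

$$M=\frac{s^d-1}{s-1},\qquad w=\frac{s^{d-1}-1}{s-1}.$$

*For all sufficiently large $\Lambda$, the optimal types are exactly the uniform distributions on the hyperplanes of $\mathrm{PG}(d-1,s)$, under the possible labelings of its points. Moreover, $P_{\rm e}(\mu_{\rm W})/P_{\rm e}^*\to(s+1)/2$ as $\Lambda\to\infty$.*

*Proof:* See Appendix B. □

Projective planes, which correspond to $d=3$, are Steiner systems and are optimal at all energies by Theorem 22.

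# 6 Conclusion

We have shown that the Poisson analogue of the simplex conjecture is false. For $3\le w\le M-3$, Wyner's set can be improved under all channel conditions without changing any distance between two signals. For all other $w$, it is optimal once the duration is long enough.

Without dark current, the best signal sets that we have identified make several signals coincide whenever two of them are on together. Steiner systems are optimal at all energies, and projective spaces are optimal at high energy.

We have not found an optimal signal set for every choice of parameters. In particular, we leave open whether Wyner's set is optimal at all durations when $w=2$ and $a>0$, or when $w=M-2$ and $M\in\{5,7\}$. The optimum for $3\le w\le M-3$ in the presence of dark current is also unknown, although Theorem 25 gives its error probability asymptotically.

# A Proof of Theorem 19

For a type $\mu$, put $\eta\triangleq\mu\{C\colon|C|\ne w\}$ and $u_{ij}\triangleq\alpha_{ij}-\lambda$. If $w=2$, then $\mu(\{i,j\})$ differs from $\alpha_{ij}$ by at most $\eta$. If $w=M-2$, then $\mu(\mathcal M\setminus\{i,j\})$ differs from $1-2q+\alpha_{ij}$ by at most $\eta$. In both cases,

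$$\|\mu-\mu_{\rm W}\|_1^2=O(\Delta),\qquad\Delta\triangleq\eta+\sum_{i<j}u_{ij}^2. \tag{22}$$

In particular, $\mu_{\rm W}$ is the only balanced type.

Suppose that there are optimal types $\mu\ne\mu_{\rm W}$ along a sequence $T\to\infty$. By Lemma 14 and compactness, $\mu\to\mu_{\rm W}$. Also, $\Delta>0$ by (22). We compare the pair terms and the other terms of (6) separately.

**Pairs.** Let $D=T(q-\lambda)$ and $u=\max_{i<j}|u_{ij}|$, so that $u\to0$. By Taylor's theorem and Lemma 12,

$$p(D-Tu_{ij})\ge p(D)+T|p'(D)|\,u_{ij}+\tfrac12T^2p''(D+Tu)\,u_{ij}^2.$$

Summing over pairs and using $\sum_{i<j}u_{ij}\ge\eta/2$ from (49), we obtain

$$\sum_{i<j}\big(H_{ij}(\mu)-H_{ij}(\mu_{\rm W})\big)\ge e^{-T(E_0+o(1))}\Delta. \tag{23}$$

**Larger sets.** Let $R\triangleq\sum_{|I|\ge3}(-1)^{|I|}H_I$. We regard (5) as a power series in the variables $\mu(C)$, with $S$ held fixed. Appending a column multiplies the minimum in (5) by at most $b$. So the first partial derivatives of $H_I$ lie between $0$ and $bTH_I$, and the second partial derivatives lie between $0$ and $(bT)^2H_I$.

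Every triple has $\alpha_I(\mu_{\rm W})=\lambda(w-2)/(M-2)<\lambda$, so Lemma 13 applies. Hence all first and second partial derivatives of $R$ are $O(T^2e^{-T(E_0+\delta)})$ on the segment from $\mu_{\rm W}$ to $\mu$.

Both $R$ and $\mu_{\rm W}$ are invariant under permutations of $\mathcal M$. Thus the partial derivative of $R$ with respect to $\mu(C)$, taken at $\mu_{\rm W}$, depends only on $|C|$. The linear term in the Taylor expansion of $R(\mu)$ is therefore bounded in absolute value by $2\eta$ times the largest absolute partial derivative. The quadratic remainder is controlled by (22). Altogether,

$$|R(\mu)-R(\mu_{\rm W})|=O\big(T^2e^{-T(E_0+\delta)}\Delta\big). \tag{24}$$

For large $T$, the gain (23) exceeds (24). Then $P_{\rm e}(\mu)>P_{\rm e}(\mu_{\rm W})$, which contradicts the optimality of $\mu$. □

# B Proof of Theorem 26

Here $M-1=sw$ and $\ell=s+1$. Let $\mu_{\rm P}$ be the uniform distribution on the hyperplanes. It is balanced, and its lines are those of the projective space. By (20),

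$$P_{\rm e}(\mu_{\rm P})\sim\frac{M-1}\ell\,e^{-(q-\lambda)\Lambda}. \tag{25}$$

Together with (18), this gives the limit of the ratio.

Suppose that along a sequence $\Lambda\to\infty$ there are optimal types $\mu$ that are not relabelings of $\mu_{\rm P}$. We may assume that they converge to a balanced type $\mu^*$.

**Step 1: The limit is a projective space.** Comparing (19) and (21) with (25) gives $\bar\ell\ge\ell$. So all lines of $\mu^*$ have $s+1$ points. By Lemma 8, every column in the support of $\mu^*$ meets every line.

Let $B\ne B'$ be two such columns, and take $i\in B\setminus B'$. The lines joining $i$ to the other points of $B$ lie in $B$, and they partition $B\setminus\{i\}$ into $w'\triangleq(w-1)/s$ classes. Each of these lines meets $B'$ but is not contained in it, so it meets $B'$ in exactly one point. Hence $|B\cap B'|=w'$.

It follows that the incidence vectors $\mathbf 1_B$ of the columns in the support have a nonsingular Gram matrix. There are thus at most $M$ of them. There are also at least $M$, because the matrix $\sum_B\mu^*(B)\mathbf 1_B\mathbf 1_B^{\mathsf T}$ has diagonal entries $q$ and off-diagonal entries $\lambda<q$, and so is nonsingular. Furthermore,

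$$wq=\sum_{B'}\mu^*(B')\,|B\cap B'|=w'+(w-w')\mu^*(B),$$

which shows that $\mu^*$ is uniform on its support.

The support is therefore a symmetric design in which each pair lies in $\lambda M=w'$ blocks. We have $w'\ge s+1>1$ and $w=sw'+1>w'+1$. By Theorem 10, the design is a projective space. The line size and the number of points identify it as $\mathrm{PG}(d-1,s)$. After relabeling, we may assume that $\mu^*=\mu_{\rm P}$.

**Step 2: Nearby types are worse.** Let $\mathscr L$ be the family of projective lines, and let $\eta$ be the mass that $\mu$ gives to columns that are not hyperplanes. The types $\mu$ and $\mu_{\rm P}$ have the same marginals, and the incidence matrix of points and hyperplanes is invertible. Hence $\|\mu-\mu_{\rm P}\|_1=O(\eta)$. In particular, $\eta>0$.

The difference $R\triangleq G_{\mathcal M}-\sum_{L\in\mathscr L}G_L$ consists of the terms $\pm e^{\Lambda\alpha_I}$ for which $I$ lies in no line. By Lemma 8 and the mean value theorem, there is a $\delta>0$ with

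$$|R(\mu)-R(\mu_{\rm P})|=O\big(\Lambda e^{\Lambda(\lambda-\delta)}\eta\big). \tag{26}$$

To bound the other terms, we use Lemma 15. For integers $0\le y\le\ell$ we have $g_n(y)\ge\ell^{-1/n}y(y-1)$. If $2\le y\le\ell-1$, the difference between the two sides is at least

$$2\ell^{-1/n}\Big(\big(\tfrac\ell{\ell-1}\big)^{1/n}-1\Big)\ge\frac{2\ell^{-1/n}}{\ell n}.$$

A set $C$ that is not a projective subspace meets some line in such a number $y$ of points. Therefore

$$\sum_{L\in\mathscr L}g_n(|C\cap L|)\ge\ell^{-1/n}\Big(|C|(|C|-1)+\frac2{\ell n}\mathbb 1\{C\text{ is not a subspace}\}\Big).$$

A subspace of size $w$ is a hyperplane, and $\mathsf E[|C|(|C|-1)]\ge w(w-1)+\mu\{|C|\ne w\}$. As $2/(\ell n)\le1$, the expectation of the left side is at least $\ell^{-1/n}\big(w(w-1)+2\eta/(\ell n)\big)$. Lemma 15 and Bernoulli's inequality now give, for all $n\ge1$,

$$\sum_{L\in\mathscr L}\mathsf E\big[(|X_n\cap L|-1)_+\big]\ge\frac{M(M-1)}\ell\,\lambda^n\Big(1+\frac{2\eta}{\ell w(w-1)}\Big).$$

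For $\mu_{\rm P}$, the left side equals $M(M-1)\lambda^n/\ell$. The terms with $n=0$ do not depend on the type. Summing in (8), we obtain

$$\sum_{L\in\mathscr L}\big(G_L(\mu)-G_L(\mu_{\rm P})\big)\ge\frac{2\eta}{\ell^2\lambda}\big(e^{\Lambda\lambda}-1\big). \tag{27}$$

For large $\Lambda$, the gain (27) exceeds (26). By (9), $P_{\rm e}(\mu)>P_{\rm e}(\mu_{\rm P})$, a contradiction.

Thus, for large $\Lambda$, every optimal type is a relabeling of $\mu_{\rm P}$. All relabelings have the same error probability, so all of them are optimal. □
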